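\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\Re{\operatorname{Re}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cT{\mathcal T}
\newcommand\cH{\mathcal H}
\newcommand\tX{\widetilde X}
\newcommand\tY{\widetilde Y}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Sums of powers of subtree sizes]
{An elementary proof of the limit theorem for sums of powers of subtree
sizes in conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
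Let $X_n(\alpha)$ be the sum of the $\alpha$th powers of the subtree sizes in
a conditioned Galton--Watson tree with $n$ nodes, whose offspring distribution
has mean $1$ and finite, non-zero variance. Fill and Janson proved that in the
half-plane $\Re\alpha>0$ the random analytic function $X_n$, centered and
rescaled, converges in distribution to a universal limit.

We give a short proof based on the cycle lemma and the local limit theorem. It
needs no Brownian excursion, no generating functions and no earlier variance
estimate. The same proof gives convergence of all moments without any further
assumption on the offspring distribution, as conjectured by Fill and Janson.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Many statistics of a rooted tree $T$ are \emph{additive functionals}
$\sum_{v\in T}f(T_v)$, where $T_v$ is formed by $v$ and its descendants. This
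paper concerns the choice $f(T)=|T|^\alpha$, with $\alpha\in\mathbb C$.

Throughout, $\cT$ is a Galton--Watson tree whose offspring distribution $\xi$
satisfies
\begin{equation}\label{ass}
 \E\xi=1,\qquad 0<\sigma^2:=\Var\xi<\infty,
\end{equation}
and $\cT_n$ is $\cT$ conditioned to have $n$ nodes. Following Fill and Janson
\cite{FJ}, put
\begin{gather*}
 X_n(\alpha):=\sum_{v\in\cT_n}|\cT_{n,v}|^\alpha,\qquad
 \tX_n(\alpha):=X_n(\alpha)-\E X_n(\alpha),\\
 Y_n(\alpha):=n^{-\alpha-\frac12}X_n(\alpha),\qquad
 \tY_n(\alpha):=n^{-\alpha-\frac12}\tX_n(\alpha).
\end{gather*}

For a domain $D\subseteq\mathbb C$, let $\cH(D)$ be the Polish space of
analytic functions on $D$ under locally uniform convergence. We say that
$Z_n\dto Z$ in $\cH(D)$ \emph{with all moments} if, in addition to convergence
in distribution, the following holds. For every $k\ge1$ and every continuous
$\Phi:\mathbb C^k\to\mathbb C$ of at most polynomial growth,
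\begin{equation}\label{mom}
 \E\Phi\bigl(Z_n(\alpha_1),\dots,Z_n(\alpha_k)\bigr)\to
 \E\Phi\bigl(Z(\alpha_1),\dots,Z(\alpha_k)\bigr),
\end{equation}
uniformly on compact subsets of $D^k$, and the limit is finite. This covers
ordinary, absolute, mixed and joint moments. Our main purpose is to give a
simple proof of the next theorem.

\begin{theorem}\label{Tmain}
Let $H_+:=\{\alpha:\Re\alpha>0\}$. There is a random analytic function $\tY$
on $H_+$, with a distribution that does not depend on $\xi$, such that under
\eqref{ass}, as $n\to\infty$,
\[
 \sigma\tY_n\dto\tY\qquad\text{in $\cH(H_+)$, with all moments.}
\]
The limits in \eqref{mom} are continuous in $(\alpha_1,\dots,\alpha_k)$, and
they are analytic when $\Phi$ is a polynomial in $z_1,\dots,z_k$.
\end{theorem}

\begin{remark}
The convergence in distribution is \cite[Theorem 1.2]{FJ}. The statements on
moments are \cite[Theorem 1.3]{FJ}, where it is also assumed that
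$\E\xi^{2+\delta}<\infty$ for some $\delta>0$. It is conjectured in
\cite[Remark 1.4]{FJ} that this assumption can be dropped, and
Theorem~\ref{Tmain} confirms the conjecture.

The proof in \cite{FJ}, the only earlier proof of the full result known to us,
rests on three substantial tools. Tightness comes from Janson's variance
estimate \cite[Theorem 6.7]{Jfringe}. The limit for $\Re\alpha>1$ comes from
Aldous's theorem \cite{Aldous} that the contour of $\cT_n$ converges to a
Brownian excursion. The moments come from singularity analysis of Hadamard
products, made uniform in $\alpha$. None of the three is used here.
\end{remark}

Our proof has two steps. The first is an estimate. Code the tree by a random
walk, and consider only subtrees with size in $[K,2K)$. Among $K$ consecutive
nodes, only $O(\sqrt K)$ are roots of such subtrees, in every $L^r$ norm. For
the unconditioned walk, blocks of $K$ nodes that are three or more blocks
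apart contribute independently. The fluctuations therefore have order at most
$\sqrt{n/K}\cdot\sqrt K=\sqrt n$, whatever $K$ is. A sum over $K=1,2,4,\dots$
bounds every moment of $\tY_n(\alpha)$ for all $\alpha\in H_+$.

The second step identifies the limit for large $\Re\alpha$. Cutting the tree
at $\ell$ marked nodes turns an $\ell$th moment into a Riemann sum. To state
the outcome, let $\mathfrak T_\ell$ be the set of unordered trees on the node
set $\{0,\dots,\ell\}$ with root $0$. Given $t\in\mathfrak T_\ell$, let $d_j$
be the number of children of $j$. For $x=(x_0,\dots,x_\ell)$, let $s_j(x)$ be
the sum of $x_i$ over $j$ and its descendants in $t$. Let $\Delta_\ell$ be the
simplex $\{x:x_j>0,\ \sum_jx_j=1\}$, with the measure
$\mathrm dx=\mathrm dx_1\cdots\mathrm dx_\ell$.

\begin{theorem}\label{Tmom}
If\/ $\Re\alpha_1,\dots,\Re\alpha_\ell>\frac12$, then
$\sigma^\ell\E\prod_{j=1}^\ell Y_n(\alpha_j)$ converges to
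\begin{equation}\label{kappa}
 \kappa(\alpha_1,\dots,\alpha_\ell):=(2\pi)^{-\ell/2}
 \sum_{t\in\mathfrak T_\ell}\int_{\Delta_\ell}
 \prod_{j=0}^\ell x_j^{d_j-\frac32}\prod_{j=1}^\ell s_j(x)^{\alpha_j}\dd x .
\end{equation}
\end{theorem}

\begin{example}
For $\ell=1$ we get a beta integral,
\begin{equation}\label{kappa1}
 \kappa(\alpha)=\frac1{\sqrt{2\pi}}\int_0^1x^{\alpha-\frac32}(1-x)^{-\frac12}\dd x
 =\frac{\Gamma(\alpha-\frac12)}{\sqrt2\,\Gamma(\alpha)} .
\end{equation}
For $\ell=2$ there are one star and two paths, and they give
\[
 \kappa(\alpha,\alpha)=
 \frac{\Gamma(\alpha-\frac12)^2}{4\sqrt\pi\,\Gamma(2\alpha+\frac12)}
 +\frac{\Gamma(2\alpha)\Gamma(\alpha-\frac12)}
       {\Gamma(2\alpha+\frac12)\Gamma(\alpha)} .
\]
Both values agree with the recursion in \cite[Theorem 1.12]{FJ}.
\end{example}

The same estimate also gives the two principal companions of
Theorem~\ref{Tmain}. Let $\mu(\alpha):=\E|\cT|^\alpha$ for
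$\Re\alpha<\frac12$. Extend $\kappa(\alpha)$ to $H_+\setminus\{\frac12\}$ by
the last expression in \eqref{kappa1}, and let
$Y(\alpha):=\tY(\alpha)+\kappa(\alpha)$.

\begin{theorem}\label{Tcent}
The following limits hold in $\cH(D)$, with all moments.
\begin{enumerate}
\item[(i)] $\sigma n^{-\alpha-\frac12}X_n(\alpha)\dto Y(\alpha)$, for
$D=\{\Re\alpha>\frac12\}$.
\item[(ii)] $\sigma n^{-\alpha-\frac12}(X_n(\alpha)-n\mu(\alpha))\dto Y(\alpha)$,
for $D=\{0<\Re\alpha<\frac12\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Tneg}
Let $H_-:=\{\alpha:\Re\alpha<0\}$. Both $n^{-1/2}(X_n-n\mu)$ and
$n^{-1/2}\tX_n$ converge in distribution in $\cH(H_-)$, with all moments, to a
random analytic function $\widehat X$, which depends on $\xi$. The real and
imaginary parts of its values are centered and jointly normal.
\end{theorem}

\begin{remark}
Theorem~\ref{Tcent} corresponds to \cite[Theorems 1.10 and 1.12]{FJ}. For real
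$\alpha$, it was proved for binary trees by Fill and Kapur \cite{FK}, using
the method of moments, and for ordered trees by Caracciolo, Erba and
Sportiello \cite{CES}. For the convergence in distribution in (i), see also
Delmas, Dhersin and Sciauveau \cite{DDS} and Abraham, Delmas and Nassif
\cite{ADN}.

The convergence in distribution in Theorem~\ref{Tneg} is
\cite[Theorems 1.1 and 1.9]{FJ}. Fill, Janson and Wagner \cite{FJW} added
moment convergence when $\E\xi^{2+\delta}<\infty$, and conjectured that this
condition is unnecessary. We do not revisit the Brownian representations of
$Y$ in \cite{FJ}, or the study there of the mean on the line
$\Re\alpha=\frac12$.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The plan of proving tightness in $\cH(H_+)$
and identifying the limit on a smaller set is from \cite{FJ}. The cyclic
representation of subtree counts is used in \cite{Jfringe} and, with a cutoff
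on the sizes, by Kortchemski and Vetter \cite{KV}. Finite-range dependence was
applied to subtrees of binary search trees by Devroye \cite{Devroye}. The
comparison \eqref{ac} of a bridge with a free walk is a standard device. The
count in Lemma~\ref{Lblock} is bounded by a number of ancestors, as in the
usual formula for the height process \cite{LeGall}. The cases $d\le2$ of
Lemma~\ref{Lw} underlie the first and second moment formulas in
\cite{Jfringe}, and integrands similar to \eqref{kappa} occur when the
continuum random tree is cut into pieces \cite{AP}. What we believe to be new
is the block argument of Section~\ref{S:tight} and the direct route to the
limit through \eqref{kappa}.
\end{remark}

Section~\ref{S:prel} collects standard facts. Sections~\ref{S:tight}
and~\ref{S:mom} carry out the two steps, and Section~\ref{S:pf} combines them
to prove Theorem~\ref{Tmain}. Sections~\ref{S:mean} and~\ref{S:neg}, which are
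not needed for that theorem, prove Theorems~\ref{Tcent} and~\ref{Tneg}.

\section{Preliminaries and notation}\label{S:prel}

We write $\|Z\|_r:=(\E|Z|^r)^{1/r}$, where $r\ge2$ is an integer. Constants
$C$ may depend on $\xi$ and on their subscripts, and may change from line to
line. Only those $n$ with $\P(|\cT|=n)>0$ are considered.

\subsection{Conditioned Galton--Watson trees}

Let $p_k:=\P(\xi=k)$, $h:=\gcd\{k:p_k>0\}$ and
$\lambda:=(2\pi\sigma^2)^{-1/2}$. By \eqref{ass}, $p_0>0$ and $\cT$ is a.s.\
finite. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, with partial
sums $S_m$. We use two classical results.

\smallskip
\emph{The cycle lemma} \cite[Section 15]{Jsurvey}. An ordered tree with $n$
nodes is coded by its outdegrees in depth-first order. The codes are the
sequences of $n$ non-negative integers with sum $n-1$ whose $k$th partial sum
is at least $k$ for every $k<n$. If $n$ non-negative integers have sum $n-1$,
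then exactly one of their $n$ cyclic shifts is a code.

\smallskip
\emph{The local limit theorem} \cite[Theorem VII.1]{Petrov}. As $m\to\infty$,
uniformly in $s\in h\mathbb Z$,
\begin{equation}\label{llt}
 \P(S_m=s)=\lambda h\,m^{-1/2}\bigl(e^{-(s-m)^2/(2\sigma^2m)}+o(1)\bigr).
\end{equation}

A \emph{piece} is an ordered tree in which $d\ge0$ non-root leaves, called
\emph{holes}, carry $d$ prescribed distinct labels. Its \emph{size} is the
number of its other nodes. Its \emph{weight} is the product of
$p_{\operatorname{outdeg}(v)}$ over these other nodes $v$, where holes count
as children. Let $w(m,d)$ be the total weight of the pieces with size $m\ge1$
and $d$ holes. In particular, $w(m,0)=\P(|\cT|=m)$.

\begin{lemma}\label{Lw}
$\displaystyle w(m,d)=\frac{(m+d-1)!}{m!}\,\P(S_m=m+d-1)$.
\end{lemma}

\begin{proof}
Consider the words of length $m+d$ made of the $d$ labels, once each, and $m$
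non-negative integers with sum $m+d-1$. Give an integer letter $k$ the weight
$p_k$ and a label the weight $1$. The total weight of these words is
$\frac{(m+d)!}{m!}\P(S_m=m+d-1)$. The pieces correspond to the words that are
codes when each label is read as $0$. By the cycle lemma, these carry the
fraction $1/(m+d)$ of the total weight.
\end{proof}

Thus $w(m,d)=0$ unless $m\equiv1-d\pmod h$. In particular $n\equiv1\pmod h$.
For fixed $d$, \eqref{llt} gives
\begin{equation}\label{wasy}
 w(m,d)\sim\lambda h\,m^{d-\frac32}
 \qquad\text{as $m\to\infty$ with $m\equiv1-d\pmod h$.}
\end{equation}
Summing the case $d=0$, we obtain
\begin{equation}\label{tail}
 \P(|\cT|\ge k)\le Ck^{-1/2},\qquad k\ge1.
\end{equation}

\subsection{The cyclic representation}

Define
\[
 \tau_i:=\min\{k\ge1:\xi_i+\dots+\xi_{i+k-1}=k-1\}.
\]
Since $\xi_j-1\ge-1$, we have $\tau_i=k$ exactly when
$(\xi_i,\dots,\xi_{i+k-1})$ is a code. So $\tau_i$ is distributed as $|\cT|$,
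and the events $\{\tau_i=k\}$ and $\{\tau_i>k\}$ depend only on
$\xi_i,\dots,\xi_{i+k-1}$.

Let $\P_n:=\P(\,\cdot\mid S_n=n-1)$, with expectation $\E_n$. Define
$\tau_i^\circ$ in the same way as $\tau_i$, but from the periodic extension of
$\xi_1,\dots,\xi_n$. The $\P_n$-distribution of $(\xi_1,\dots,\xi_n)$ is
invariant under cyclic shifts, and the one shift that is a code gives a copy
of $\cT_n$. In a code, each subtree occupies a segment that begins at its
root. Hence, under $\P_n$, \emph{the numbers
$\tau_1^\circ,\dots,\tau_n^\circ$ are the subtree sizes of $\cT_n$}.

If $Z\ge0$ is a function of $\xi_1,\dots,\xi_m$ with $m\le3n/4$, then
\eqref{llt} gives
\begin{equation}\label{ac}
 \E_nZ\le\frac{\max_s\P(S_{n-m}=s)}{\P(S_n=n-1)}\,\E Z\le C\E Z .
\end{equation}

\subsection{Random analytic functions}

The next lemma is routine; compare \cite[Section 2.2]{FJ}.

\begin{lemma}\label{Lan}
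Let $Z_n$ be random elements of $\cH(D)$, and let $\Lambda\subset D$ be a
countable set with a limit point in $D$. Suppose that
\begin{enumerate}
\item[(a)] $\sup_n\|Z_n(\alpha)\|_r$ is locally bounded on $D$, for every $r$;
\item[(b)] the finite-dimensional distributions of
$(Z_n(\alpha))_{\alpha\in\Lambda}$ converge.
\end{enumerate}
Then $Z_n\dto Z$ in $\cH(D)$ with all moments, for some $Z$ whose distribution
is determined by the limits in \textup{(b)}.
\end{lemma}

\begin{proof}
By Cauchy's formula, the maximum of $|Z_n|$ on a closed disc in $D$ is at most
a constant times the integral of $|Z_n|$ over a slightly larger circle. So (a)
and Minkowski's inequality give
\begin{equation}\label{sup}
 \sup_n\Bigl\|\max_{\alpha\in A}|Z_n(\alpha)|\Bigr\|_r<\infty
 \qquad\text{for all $r$ and all compact $A\subset D$.}
\end{equation}
Let $A_1,A_2,\dots$ be compact sets whose interiors cover $D$. By Montel's
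theorem, each set $\{g:\max_{A_j}|g|\le M_j\text{ for all }j\}$ is compact in
$\cH(D)$. Hence \eqref{sup} and Markov's inequality show that $(Z_n)$ is
tight.

Let $Z$ be a subsequential limit. The restriction map
$\varphi:\cH(D)\to\mathbb C^\Lambda$ is continuous and injective. So (b)
determines the distribution of $\varphi(Z)$, and with it
$\P(Z\in\mathcal K)=\P(\varphi(Z)\in\varphi(\mathcal K))$ for every compact
$\mathcal K\subset\cH(D)$. These probabilities determine the distribution of
$Z$. Thus $Z_n\dto Z$.

By Skorohod's representation we may assume that $Z_n\to Z$ a.s., and by
Fatou's lemma $Z$ also satisfies \eqref{sup}. The maximum over $A^k$ of
\[
 |\Phi(Z_n(\alpha_1),\dots,Z_n(\alpha_k))-\Phi(Z(\alpha_1),\dots,Z(\alpha_k))|
\]
then tends to $0$ a.s.\ and is bounded in $L^2$. So its mean tends to $0$,
which proves \eqref{mom}.
\end{proof}

\section{Tightness}\label{S:tight}

We first bound the number of large subtrees rooted in one block.

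\begin{lemma}\label{Lblock}
Let $I$ be a set of at most $K$ consecutive positive integers, and let
$N:=\#\{i\in I:\tau_i\ge K\}$. Then $\|N\|_r\le C_r\sqrt K$.
\end{lemma}

\begin{proof}
Take $i_1\le\dots\le i_r$ in $I$, and put $i_{r+1}:=\max I$. The gaps
$g_j:=i_{j+1}-i_j$ lie in $\{0,\dots,K-1\}$ and determine $(i_1,\dots,i_r)$.
If $\tau_{i_j}\ge K$, then $\tau_{i_j}>g_j$. The latter event depends only on
the $\xi_i$ with $i_j\le i<i_{j+1}$, so these $r$ events are independent.
Hence, by \eqref{tail},
\[
 \E N^r\le r!\sum_{i_1\le\dots\le i_r}\prod_{j=1}^r\P(|\cT|>g_j)
 \le r!\Bigl(\sum_{g=0}^{K-1}\P(|\cT|>g)\Bigr)^r
 \le r!\,(C\sqrt K)^r. \qedhere
\]
\end{proof}

For a complex function $f$ on the positive integers, let
\[
 \|f\|_*:=\sum_{j\ge0}\ \max_{2^j\le k<2^{j+1}}|f(k)|,\qquad
 R_n(f):=\sum_{v\in\cT_n}f(|\cT_{n,v}|)-n\E f(|\cT|).
\]

\begin{lemma}\label{Lkey}
If $\|f\|_*<\infty$, then $\|R_n(f)\|_r\le C_r\|f\|_*\sqrt n$.
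\end{lemma}

\begin{proof}
By linearity and Minkowski's inequality, we may assume that $|f|\le1$ and that
$f$ vanishes outside $[K,2K)$ for some integer $K\ge1$. We may also assume
$n\ge4$. Put $\nu:=\E f(|\cT|)$. Under $\P_n$ we have
$R_n(f)=\sum_{i=1}^n(f(\tau_i^\circ)-\nu)$. Split $\{1,\dots,n\}$ into at most
eight intervals of length at most $n/4$. By cyclic invariance it suffices to
show that $\E_n|G|^r\le C_rn^{r/2}$, where
\[
 G:=\sum_{i=1}^m\bigl(f(\tau_i^\circ)-\nu\bigr),\qquad 1\le m\le n/4.
\]

\emph{Case 1: $K\le n/4$.} The variable $f(\tau_i)$ is a function of
$\xi_i,\dots,\xi_{i+2K-1}$, and $m+2K\le3n/4$. So we may replace
$\tau_i^\circ$ by $\tau_i$ in $G$, and by \eqref{ac} it is enough to bound $G$
under the unconditioned measure $\P$.

Cut $\{1,\dots,m\}$ into $q:=\lceil m/K\rceil\le n/K$ consecutive blocks of
length $K$, the last one possibly shorter. Let $B_j$ be the part of $G$ that
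comes from block $j$. Then $\E B_j=0$, and Lemma~\ref{Lblock} gives
$\|B_j\|_r\le C_r\sqrt K$. Moreover, $B_j$ depends only on the $\xi_i$ with
$(j-1)K<i\le(j+2)K$. Thus the $B_j$ with $j$ in a given residue class modulo
$3$ are independent.

For independent centered variables $V_j$, the Marcinkiewicz--Zygmund
inequality \cite[Section 3.8]{Gut} and Minkowski's inequality give
$\|\sum V_j\|_r^2\le C_r\sum\|V_j\|_r^2$. Applying this to each of the three
classes, we get $\|G\|_r\le C_r\sqrt{qK}\le C_r\sqrt n$.

\emph{Case 2: $K>n/4$.} Now $K>m$, so $|\nu|\le Cm^{-1/2}$ by \eqref{tail},
and
\[
 |G|\le\#\{i\le m:\tau_i^\circ\ge m\}+C\sqrt m .
\]
This count depends only on $\xi_1,\dots,\xi_{2m}$, and is unchanged if
$\tau_i^\circ$ is replaced by $\tau_i$. By \eqref{ac} and Lemma~\ref{Lblock}
with $K=m$, we have $\E_n|G|^r\le C_rm^{r/2}$.
\end{proof}

Let $a:=\Re\alpha>0$ and $f_{\alpha,L}(k):=k^\alpha\boldsymbol1_{k\le L}$. Then
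\begin{equation}\label{geom}
 \|f_{\alpha,L}\|_*\le\sum_{j\ge0:\,2^j\le L}2^{(j+1)a}
 \le\frac{2^a}{1-2^{-a}}\,L^a .
\end{equation}
Since $\tX_n(\alpha)=R_n(f_{\alpha,n})-\E R_n(f_{\alpha,n})$,
Lemma~\ref{Lkey} yields
\begin{equation}\label{bound}
 \|\tY_n(\alpha)\|_r\le C_r\,\frac{2^a}{1-2^{-a}},\qquad\alpha\in H_+ .
\end{equation}

\section{Moments}\label{S:mom}

\begin{proof}[Proof of Theorem \ref{Tmom}]
Let $a:=\min_j\Re\alpha_j$ and $\varepsilon:=\min(a-\frac12,\frac12)>0$.
Constants in this proof may depend on $\ell$ and the $\alpha_j$. We have
\begin{equation}\label{tuples}
 \prod_{j=1}^\ell Y_n(\alpha_j)
 =n^{-\ell/2}\sum_{v_1,\dots,v_\ell\in\cT_n}\ \prod_{j=1}^\ell
 \Bigl(\frac{|\cT_{n,v_j}|}n\Bigr)^{\alpha_j}.
\end{equation}
Let $v_0$ be the root, and let $\Sigma_n$ be the part of \eqref{tuples} in
which $v_0,\dots,v_\ell$ are distinct. Every other term has $v_j=v_i$ for some
$i<j$. Bounding the $j$th factor by $1$, we see that these terms total at most
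$\ell^2n^{-1/2}Y_n(a)^{\ell-1}$ in absolute value. By induction on $\ell$,
this bound has mean $O(n^{-1/2})$. It therefore suffices to study
$\E\Sigma_n$.

For each $j\ge1$, detach $v_j$ from its parent and leave a hole labelled $j$
in its place. This cuts the tree into pieces rooted at $v_0,\dots,v_\ell$,
with sizes $m_0,\dots,m_\ell\ge1$. Define $t\in\mathfrak T_\ell$ by making $j$
a child of $i$ when hole $j$ lies in the piece rooted at $v_i$. Conversely,
take any $t$ and, for each $i$, any piece whose holes are labelled by the
children of $i$ in $t$. These glue together to a unique marked tree $T$. The
probability $\P(\cT=T)$ is the product of the weights of the pieces, and
$|T_{v_j}|=s_j(m)$. Consequently,
\begin{equation}\label{exact}
 \E\Sigma_n=\sum_{t\in\mathfrak T_\ell}\ \sum_{m_0+\dots+m_\ell=n}
 \frac{n^{-\ell/2}}{w(n,0)}\prod_{j=0}^\ell w(m_j,d_j)
 \prod_{j=1}^\ell s_j(m/n)^{\alpha_j}.
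\end{equation}

Fix $t$, and let $g(x)$ be the integrand in \eqref{kappa}. Only terms with
$m_j\equiv1-d_j\pmod h$ for all $j$ contribute. Since $\sum_jd_j=\ell$ and
$n\equiv1\pmod h$, the congruence for $m_0$ follows from the others. So
$(m_1,\dots,m_\ell)/n$ runs through a translate of the lattice
$(h/n)\mathbb Z^\ell$, restricted to the simplex. By \eqref{wasy} and
$\sum_jd_j=\ell$, the corresponding term of \eqref{exact} is
\[
 (\lambda h/n)^\ell\,g(m/n)
\]
times a bounded factor. For each $\delta>0$, this factor tends to $1$
uniformly over the terms with $\min_jm_j\ge\delta n$. These terms form a
Riemann sum for a continuous function on a compact simplex, and their sum
tends to $\lambda^\ell\int_{\{\min_jx_j\ge\delta\}}g(x)\dd x$.

To handle the remaining terms, note that
\begin{equation}\label{dom}
 |g(x)|\le\prod_{j=0}^\ell x_j^{\varepsilon-1},\qquad x\in\Delta_\ell .
\end{equation}
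Indeed, if $d_j\ge1$, then $x_j^{d_j-3/2}\le x_j^{-1/2}$ and $s_j(x)\le1$. If
$d_j=0$, then $j\ne0$ and $s_j(x)=x_j$, so node $j$ contributes
$x_j^{\Re\alpha_j-3/2}$. In particular, $g$ is integrable.

Let $\delta<1/(\ell+1)$. If some $m_i<\delta n$, then some other
$m_{i'}\ge n/(\ell+1)$. Bound the factor with index $i'$ in \eqref{dom} by a
constant, and sum over the other $\ell$ indices, using
\[
 \frac1n\sum_{1\le k\le un}(k/n)^{\varepsilon-1}\le u^\varepsilon/\varepsilon
\]
with $u=\delta$ for $m_i$ and $u=1$ for the rest. This shows that the
remaining terms total $O(\delta^\varepsilon)$, uniformly in $n$. Letting
$\delta\to0$ and summing over $t$, we obtain
$\E\Sigma_n\to\sigma^{-\ell}\kappa(\alpha_1,\dots,\alpha_\ell)$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{S:pf}

We apply Lemma~\ref{Lan} to $Z_n:=\sigma\tY_n$, with $D:=H_+$ and
$\Lambda:=\mathbb Q\cap[1,2]$. Condition (a) is \eqref{bound}.

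For $\alpha_1,\dots,\alpha_\ell\in\Lambda$, the bound \eqref{dom} holds with
$\varepsilon=\frac12$. Also $|\mathfrak T_\ell|\le\ell^\ell$, since a tree is
specified by the parents of $1,\dots,\ell$. Dirichlet's integral then gives
\[
 |\kappa(\alpha_1,\dots,\alpha_\ell)|
 \le(2\pi)^{-\ell/2}\,\ell^\ell\,
 \frac{\pi^{(\ell+1)/2}}{\Gamma((\ell+1)/2)}\le C^\ell\,\ell!.
\]
Consider any finite real linear combination of the real variables
$\sigma Y_n(\alpha)$, $\alpha\in\Lambda$. By Theorem~\ref{Tmom}, its $\ell$th
moment converges to a limit that does not depend on $\xi$ and is at most
$M^\ell\ell!$ in absolute value, for some $M$ independent of $\ell$. Such
moments determine a distribution. By the method of moments and the
Cram\'er--Wold device, the finite-dimensional distributions of
$(\sigma Y_n(\alpha))_{\alpha\in\Lambda}$ converge to limits that do not
depend on $\xi$. Since $\sigma\E Y_n(\alpha)\to\kappa(\alpha)$, the same is
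true for $\sigma\tY_n$. This is condition (b).

Lemma~\ref{Lan} now gives the convergence with all moments, to a limit whose
distribution does not depend on $\xi$. Finally, $\cT_n$ takes finitely many
values, so the left-hand side of \eqref{mom} is continuous in the $\alpha_j$,
and analytic if $\Phi$ is a polynomial. Both properties pass to locally
uniform limits. \qed

\section{The mean}\label{S:mean}

\begin{proof}[Proof of Theorem \ref{Tcent}]
By Theorem~\ref{Tmain} and Lemma~\ref{Lan}, it suffices to show that the means
of the left-hand sides converge to $\kappa(\alpha)$ locally uniformly. By
Vitali's theorem, pointwise convergence and local boundedness are enough. For
(i), both follow from Theorem~\ref{Tmom} with $\ell=1$, because
$|Y_n(\alpha)|\le Y_n(a_0)$ when $\Re\alpha\ge a_0$.

For (ii), let $a:=\Re\alpha\in(0,\frac12)$, and let $N_k$ be the number of
subtrees of size $k$ in $\cT_n$. Then
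\begin{equation}\label{mean}
 n^{-\alpha-\frac12}\bigl(\E X_n(\alpha)-n\mu(\alpha)\bigr)
 =n^{-\alpha-\frac12}\sum_{k\ge1}k^\alpha\bigl(\E N_k-nw(k,0)\bigr).
\end{equation}
For $0<\delta\le1$, the terms with $k\le\delta n$ contribute
$n^{-\alpha-1/2}\E R_n(f_{\alpha,\delta n})$. By Lemma~\ref{Lkey} and
\eqref{geom}, this is $O(\delta^a)$, uniformly in $n$ and locally uniformly in
$\alpha$. The terms with $k>n$ contribute $O(1/(\frac12-a))$, by \eqref{wasy}.
Taking $\delta=1$ gives local boundedness.

Cutting at one node gives $\E N_k=w(n-k,1)w(k,0)/w(n,0)$ for $k<n$, while
$N_n=1$. By \eqref{wasy}, the terms with $k>\delta n$ in \eqref{mean} form
Riemann sums, as in Section~\ref{S:mom}, with limit
\[
 \lambda\int_\delta^1x^{\alpha-\frac32}(1-x)^{-\frac12}\dd x
 -\lambda\int_\delta^\infty x^{\alpha-\frac32}\dd x .
\]
Letting $\delta\to0$, we find that \eqref{mean} tends to
\[
 \lambda\int_0^1x^{\alpha-\frac32}\bigl((1-x)^{-\frac12}-1\bigr)\dd x
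 +\frac{\lambda}{\alpha-\frac12}.
\]
This expression is analytic on $H_+\setminus\{\frac12\}$. It equals
$\kappa(\alpha)/\sigma$ for $\Re\alpha>\frac12$ by \eqref{kappa1}, and hence
everywhere on $H_+\setminus\{\frac12\}$.
\end{proof}

\section{The case $\Re\alpha<0$}\label{S:neg}

For finitely supported $f$, the proof below follows
\cite[Section 7]{Jfringe}, which uses a conditioning method of Le Cam and
Holst. Lemma~\ref{Lkey} replaces the variance estimates of that paper.

\begin{lemma}\label{Lclt}
If $f$ is real and $\|f\|_*<\infty$, then
$n^{-1/2}R_n(f)\dto N(0,\gamma^2)$ for some $\gamma\ge0$.
\end{lemma}

\begin{proof}
Suppose first that $f$ vanishes outside $[1,K]$. Let
\[
 U_i:=f(\tau_i)-\E f(|\cT|)-\beta(\xi_i-1),\qquad
 \beta:=\sigma^{-2}\sum_{j=1}^K\Cov(f(\tau_1),\xi_j),
\]
and $W_m:=U_1+\dots+U_m$. Under $\P$, the vectors $(U_i,\xi_i-1)$ are
stationary, $K$-dependent, centered and square integrable. Such a sequence
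satisfies the central limit theorem, with the limiting covariances
\cite{Diananda}. By the choice of $\beta$, we have $\Cov(W_m,S_m)=O(1)$. So
$m^{-1/2}W_m$ and $m^{-1/2}(S_m-m)$ converge jointly to \emph{independent}
centered normal variables. Let $\gamma^2$ be the variance of the first.

Fix $\delta\in(0,\frac12)$, and put $m:=\lfloor(1-\delta)n\rfloor$ and
$m':=m+K$. The variable $W_m$ is a function of $\xi_1,\dots,\xi_{m'}$. By
\eqref{llt}, the density of $\P_n$ with respect to $\P$ on these variables is,
uniformly,
\[
 \delta^{-1/2}\exp\Bigl(-\frac{(S_{m'}-m')^2}{2\sigma^2\delta n}\Bigr)+o(1).
\]
This density is bounded, has mean $1$, and is asymptotically independent of
$n^{-1/2}W_m$. Hence $n^{-1/2}W_m\dto N(0,(1-\delta)\gamma^2)$ under $\P_n$ as
well.

Define $U_i^\circ$ using $\tau_i^\circ$ in place of $\tau_i$. Under $\P_n$ and
for large $n$, we have $R_n(f)=W_m+\sum_{i=m+1}^nU_i^\circ-\beta$. By cyclic
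invariance and \eqref{ac}, the middle sum has second moment at most
$C\E W_{n-m}^2\le C_f\,\delta n$. Letting $\delta\to0$ proves the lemma for
this $f$; see \cite[Theorem 4.2]{Bill}.

For general $f$, let $f_J(k):=f(k)\boldsymbol1_{k<2^J}$, with limiting
variance $\gamma_J^2$. Then $\|f-f_J\|_*\to0$. Lemma~\ref{Lkey} with $r=4$
gives uniform integrability, so $\gamma_J=\lim_nn^{-1/2}\|R_n(f_J)\|_2$. With
$r=2$ it shows that $(\gamma_J)$ is a Cauchy sequence and that
$\sup_nn^{-1/2}\|R_n(f)-R_n(f_J)\|_2\to0$. The result follows from
\cite[Theorem 4.2]{Bill} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tneg}]
If $a:=\Re\alpha<0$ and $f(k):=k^\alpha$, then $\|f\|_*=1/(1-2^a)$ and
$R_n(f)=X_n(\alpha)-n\mu(\alpha)$. So $Z_n:=n^{-1/2}(X_n-n\mu)$ satisfies
condition (a) of Lemma~\ref{Lan}, by Lemma~\ref{Lkey}. Lemma~\ref{Lclt}
applies to every real linear combination of real and imaginary parts of such
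functions $f$. Thus all finite-dimensional distributions of $Z_n$ have
centered normal limits, and Lemma~\ref{Lan} gives the claim for $Z_n$. In
particular $\E Z_n\to0$ locally uniformly, so the claim also holds for
$Z_n-\E Z_n=n^{-1/2}\tX_n$.
\end{proof}

\end{document}
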